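\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}_5}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of a sharp Ramsey-Tur\'an bound for $K_3$ and $K_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(K_3,K_6)$-free if its edges can be colored blue and red without creating a blue $K_3$ or a red $K_6$. Let $\rho(3,6,\delta)n^2$ be the asymptotic maximum number of edges in such a graph with $n$ vertices and independence number at most $\delta n$. Kim, Kim and Liu conjectured that $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+2\delta^2$ for small $\delta>0$, and Hu and Lin proved the upper bound $\frac5{12}+\frac\delta2+2.1025\delta^2$. We give a short proof of their theorem, with $2.0125$ in place of $2.1025$. It uses the regularity lemma, but no earlier stability or Ramsey-Tur\'an theorem and no computer calculation. A separate construction shows that $2.0125$ is best possible, so the conjecture is false.
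\end{abstract}

\section{Introduction}

The Ramsey number $r(p,q)$ is the least $r$ for which every blue/red coloring of the edges of $K_r$ has a blue $K_p$ or a red $K_q$. A graph is \emph{$(K_p,K_q)$-free} if it has an edge coloring with neither. By Tur\'an's theorem, the densest such graphs are complete multipartite, and so they have very large independent sets. Ramsey-Tur\'an theory, which goes back to Erd\H{o}s and S\'os \cite{es}, asks how many edges are possible once large independent sets are excluded; see the survey \cite{ss}.

\begin{definition}[Ramsey-Tur\'an density]
Write $RT(n,p,q,m)$ for the largest size of a $(K_p,K_q)$-free graph $G$ on $n$ vertices with $\alpha(G)\le m$. Put
\[
\rho(p,q,\delta)=\lim_{n\to\infty}\frac{RT(n,p,q,\delta n)}{n^2}
\quad\text{and}\quad \rho(p,q)=\lim_{\delta\to0}\rho(p,q,\delta).
\]
\end{definition}

The existence of the first limit plays no role here, since our bounds hold for both the upper and the lower limit.

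For one color, the densities of cliques were found in \cite{es,sz72,be,ehss}, and L\"uders and Reiher \cite{lr} determined their exact dependence on small $\delta$. For two colors, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi \cite{ehsss} reduced the computation of $\rho(p,q)$ to a finite weighted problem and found $\rho(3,q)$ for $q=3,4,5$. Hu and Lin \cite{hl1} showed that $\rho(3,6)=\frac5{12}$ and $\rho(3,7)=\frac7{16}$. Kim, Kim and Liu \cite{kkl} determined $\rho(3,q,\delta)$ for $q=3,4,5$ and small $\delta$. For $q=6$ they gave a construction and proposed that it is optimal.

\begin{conjecture}[Kim, Kim and Liu \cite{kkl}]\label{conj}
If $\delta>0$ is small enough, then $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+2\delta^2$.
\end{conjecture}

The closest earlier result is the theorem of Hu and Lin \cite{hl2} that $\rho(3,6,\delta)\le\frac5{12}+\frac\delta2+2.1025\delta^2$ for small $\delta$. Their proof, the only one we know of, starts from the weak stability theorem of \cite{hl1}, refines it to a colored stability lemma with eight properties, and ends with two quadratic programs solved by computer. We give a short proof of the following stronger statement. Note that $\frac{161}{80}=2.0125$.

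\begin{theorem}\label{upper}
There is $\delta_0>0$ such that, for $0<\delta\le\delta_0$, every $(K_3,K_6)$-free graph $G$ on $n$ vertices with $\alpha(G)\le\delta n$ satisfies
\[
e(G)\le\Big(\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2\Big)n^2 .
\]
In particular, $\rho(3,6,\delta)\le\frac5{12}+\frac\delta2+2.0125\delta^2$.
\end{theorem}

The only results we quote in the proof are the regularity lemma and the values $r(3,3)=6$, $r(3,4)=9$ and $r(3,5)=14$ from \cite{gg}. An independent argument shows that the new coefficient cannot be lowered.

\begin{theorem}\label{lower}
As $\delta\to0$, we have $\rho(3,6,\delta)\ge\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2-O(\delta^3)$. Hence Conjecture \ref{conj} is false.
\end{theorem}

\noindent{\bf Notation.} Blue is always the color without triangles. We write $\deg_B(v,U)$ for the number of blue neighbors of $v$ in $U$. A vertex \emph{misses} every vertex to which it is not adjacent, itself included. The weight of a set is the sum of the weights of its vertices. A \emph{pentagon} is a $K_5$ in which each color forms a $5$-cycle; this is the only coloring of $K_5$ without a monochromatic triangle. Families of five objects are indexed by $\Z$. Note that a subset of $\Z$ containing no pair $\{j,j+2\}$ lies within two consecutive indices.

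\medskip\noindent{\bf Organization.} Section \ref{pre} contains the regularity tools and a lemma on weighted complete graphs. Theorem \ref{upper} is proved in Section \ref{sec-upper}, and Theorem \ref{lower} in Section \ref{sec-lower}. Section \ref{sec-end} states the question that remains.

\section{Preliminaries}\label{pre}

The \emph{density} of two disjoint vertex sets $X,Y$ is $d(X,Y)=e(X,Y)/(|X||Y|)$. They form an \emph{$\eps$-regular} pair if $|d(X',Y')-d(X,Y)|\le\eps$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$.

\begin{lemma}[Szemer\'edi; see {\cite[Theorem 1.18]{ks}}]\label{reg}
For every $\eps>0$ there is $M$ with the following property. The vertices of any blue/red colored graph of order at least $M$ can be split into $m$ clusters, with $1/\eps\le m\le M$ and sizes differing by at most one, so that all but at most $\eps m^2$ pairs of clusters are $\eps$-regular in both colors.
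\end{lemma}

The next lemma is the standard embedding argument of \cite{sz72,ehss}.

\begin{lemma}\label{embed}
Let $0<\gamma<\frac12$, $0<\eps\le\frac16(\gamma/2)^5$ and $0\le s\le k\le6$. Let $V_1,\dots,V_k$ be disjoint vertex sets in a graph $H$, any two forming an $\eps$-regular pair of density at least $\gamma$. Suppose that $d(V_i,V_j)\ge\frac12+\gamma$ for $s<i<j$, and that for $i>s$ every subset of $V_i$ of size at least $\eps|V_i|$ spans an edge. Then $H$ has a clique with one vertex in each of $V_1,\dots,V_s$ and two in each other $V_i$. Moreover, its vertices outside $V_k$ have at least $\eps|V_k|$ common neighbors in $V_k$.
\end{lemma}
\begin{proof}
Treat $V_1,\dots,V_k$ in turn. Before step $i$, let $C_j$ (for $j\ge i$) be the common neighborhood in $V_j$ of the vertices already chosen. We maintain $|C_j|\ge(\gamma/2)^{i-1}|V_j|\ge6\eps|V_j|$. By regularity, all but at most $5\eps|V_i|$ vertices of $C_i$ have at least $(d(V_i,V_j)-\eps)|C_j|$ neighbors in $C_j$ for every $j>i$. Among these choose one vertex if $i\le s$, and two adjacent vertices if $i>s$. In both cases each $C_j$ with $j>i$ keeps at least a fraction $\gamma-\eps\ge\gamma/2$ of its vertices.
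\end{proof}

We now use the framework of \cite{ehsss}. A \emph{pattern} is a blue/red colored graph in which every edge is also declared \emph{light} or \emph{heavy}. A vertex is \emph{marked} if it lies on a blue edge. The pattern is \emph{admissible} if it has no blue triangle, and
\begin{equation}\label{adm}
|Q|+|S|\le5
\end{equation}
whenever $Q$ is a red clique and $S\subseteq Q$ is a set of marked vertices spanning only heavy edges. Admissibility passes to induced subgraphs. Let $L(x)$ be the set of vertices joined to $x$ by light edges.

The following is in essence the finite statement behind $\rho(3,6)=\frac5{12}$, which is treated in \cite{hl1} by cases on the number of vertices. The short proof below looks instead at a vertex with few light edges. Inequality (\ref{light}), for the whole vertex set, comes from \cite{ehsss}.

\begin{lemma}\label{finite}
Let $K$ be an admissible pattern on a complete graph, with positive vertex weights $u$ such that $u(x)+\frac12u(L(x))=1$ for all $x$. If $u(K)\ge6$, then all edges are heavy, and $K$ consists of a pentagon and one vertex joined to it in red.
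\end{lemma}
\begin{proof}
Suppose that each vertex of a set $U$ lies on at least $r$ light edges inside $U$. Summing the given equations over $U$ yields
\begin{equation}\label{light}
u(U)\le\frac{2|U|}{2+r},
\end{equation}
with equality only if each vertex of $U$ lies on exactly $r$ light edges of $K$. Thus light cliques of order $1,2,3,4$ weigh at most $1,\frac43,\frac32,\frac85$, respectively.

Call $U$ \emph{thin} if it spans no red triangle and no heavy red edge. Then $|U|\le5$. If $|U|=3,4,5$, then $U$ contains, respectively, a red edge, two disjoint red edges, or a red $5$-cycle, so $u(U)\le\frac73,\frac83,\frac52$. Hence a thin set weighs at most $\frac83$. In case of equality it consists of two disjoint light red edges, each of weight $\frac43$, and the four edges between them are heavy and therefore blue.

Let $W$ be the set of marked vertices, and let $k$ be the number of other vertices. Then $u(W)\ge6-k$. Unmarked vertices extend every red clique, so $k\le5$, and inside $W$ the bound (\ref{adm}) improves to $|Q|+|S|\le5-k$. In particular $W\ne\emptyset$ and $k\le3$. If $k\in\{2,3\}$, then $W$ is thin and $u(W)\ge3$, which is impossible.

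\smallskip
{\bf Case 1:} $k=1$. In $W$ there is no red $K_4$, and all edges of a red triangle are light. So $|W|\le8$, and as $u(W)\ge5$, (\ref{light}) gives a vertex $x\in W$ on at most one light edge inside $W$. It lies in no red triangle of $W$, so it has at most two red neighbors in $W$. Its blue neighbors form a red clique. If there were three, then $u(W)\le1+2+\frac32<5$. Hence $|W|\le5$. So $K$ has six vertices, each of weight $1$, and has no light edges. Thus $W$ has no monochromatic triangle and is a pentagon, as required.

\smallskip
{\bf Case 2:} $k=0$. Now there is no red $K_5$, all edges of a red $K_4$ are light, and every red triangle has a light edge. Choose $x$ with $r=|L(x)|$ minimum. As $|K|\le13$, (\ref{light}) gives $r\le2$. So $x$ lies in no red $K_4$ and has at most five red neighbors. Its blue neighborhood $B$ is a red clique, so $|B|\le4$ and $|K|\le10$. Now (\ref{light}) gives $r\le1$.

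The set $N$ of vertices joined to $x$ by heavy red edges is thin, and $\{x\}\cup L(x)$ weighs at most $\frac43$. So $u(B)\ge6-\frac83-\frac43>\frac85$, whence $|B|\le3$ and $|K|\le9$. If $r=1$, then (\ref{light}) forces the light edges to form a perfect matching on nine vertices. Hence $r=0$.

As $u(B)\le\frac73$, we get $6\le1+u(N)+u(B)\le1+\frac83+\frac73=6$. So $|B|=3$, and $N$ consists of two red edges of weight $\frac43$, completely joined in blue. Each vertex of $B$ is joined in red to both ends of one of these edges, and two vertices of $B$ use the same edge. This gives a red $K_4$, all of whose edges are light. That edge then weighs less than $\frac43$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{sec-upper}

Throughout this section $G$ is colored with no blue $K_3$ and no red $K_6$. We often use that
\begin{equation}\label{obs}
\text{if $U$ spans no red edge, then $\deg_B(v,U)\le\alpha(G)$ for every vertex $v$,}
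\end{equation}
because the blue neighbors of $v$ in $U$ form an independent set.

\medskip\noindent{\em Proof sketch of Theorem \ref{upper}.} As in \cite{kkl,hl2}, we pass to minimum degree $5n/6$, split the vertices into six parts, and count the edges inside the parts. The main difference is that we never determine the structure of the reduced graph. Regularity serves only to find one suitably colored $K_{11}$ in $G$. Counting the non-neighbors of this clique then locates all but $O(\alpha(G))$ vertices at once. Five of the final parts are triangle-free, and the edges of the sixth are bounded by one double count.

\subsection{Stability of the colored graph}

\begin{lemma}\label{stab}
There is $\eta>0$ such that the following holds. If $G$ has $n$ vertices, minimum degree at least $5n/6$ and $\alpha(G)\le\eta n$, then there are a partition $V(G)=X_*\sqcup X_0\sqcup\dots\sqcup X_4$ and sets $A_0,\dots,A_4\subseteq X_*$ such that for every $j\in\Z$:
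\begin{description}
\item[$(P_1)$] $G[X_j]$ is triangle-free;
\item[$(P_2)$] $A_j$ is independent, and $A_j\cap A_{j+2}=\emptyset$;
\item[$(P_3)$] every red edge inside $X_*$ has an end in $A_j\cup A_{j+1}$.
\end{description}
\end{lemma}
\noindent{\bf Proof.} Write $\alpha=\alpha(G)$. The constants implied by $O(\cdot)$ are absolute, and $\eta$ is chosen last. Note that $n\ge1/\eta$ and that every vertex misses at most $n/6$ vertices.

\begin{claim}\label{frame}
There is a clique $F=\{z\}\sqcup F_0\sqcup\dots\sqcup F_4$ with $|F_i|=2$, in which the edges between $F_i$ and $F_{i+2}$ are blue for each $i$ and all other edges are red, such that $z$ has only $O(\alpha)$ blue neighbors in $G$.
\end{claim}
\begin{proof}
For a symmetric matrix $\Omega$, let $\lambda(\Omega)$ be the maximum of $p^T\Omega p$ over probability vectors $p$. There are finitely many matrices of order less than $r(3,6)$ with entries in $\{0,\frac12,1\}$. Fix $\gamma\in(0,\frac14)$ so that none of them has $\frac56-3\gamma\le\lambda(\Omega)<\frac56$. Apply Lemma \ref{reg} with $\eps=\frac16(\gamma/2)^5$.

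Define a pattern on the clusters. Two clusters are adjacent if they are $\eps$-regular in both colors and have total density at least $2\gamma$. The edge is blue if the blue density is at least $\gamma$, and red otherwise. It is heavy if the total density is at least $\frac12+2\gamma$, and light otherwise. Thus red edges have red density at least $\gamma$, and at least $\frac12+\gamma$ if they are heavy.

If $U$ contains at least an $\eps$-fraction of a marked cluster, then by regularity some vertex has at least $(\gamma-\eps)\eps n/(2M)>\alpha$ blue neighbors in $U$. So $U$ spans a red edge by (\ref{obs}). Lemma \ref{embed}, applied to each color, now shows that the pattern is admissible.

Let $\Omega$ have entry $1$ at heavy edges, $\frac12$ at light edges and $0$ elsewhere. A regular pair has density at most its entry plus $2\gamma$, so the uniform vector shows that $\lambda:=\lambda(\Omega)\ge\frac56-3\gamma$. Following Motzkin and Straus \cite{ms}, take a maximizer $p$ with smallest support $K$. Then $K$ is a clique, since the form changes linearly when weight is moved between two non-adjacent vertices. Hence $|K|<r(3,6)$, and $\lambda\ge\frac56$ by the choice of $\gamma$. By maximality, every $x\in K$ satisfies
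\[
\lambda=(\Omega p)_x=1-p(x)-\tfrac12p(L(x)).
\]
So Lemma \ref{finite} applies to $K$ with $u=p/(1-\lambda)$. We obtain clusters $V_0,\dots,V_4,V_*$, pairwise joined by heavy edges, of which exactly the edges $V_iV_{i+2}$ are blue.

The red density of $(V_i,V_{i+2})$ is less than $\gamma$. Otherwise Lemma \ref{embed}, applied to $V_*,V_{i+2},V_i,V_{i+1}$ with $s=2$, would give a red $K_6$. So its blue density is at least $\frac12+\gamma$. Between the six clusters keep only the edges of the color given by the pattern, and inside $V_0,\dots,V_4$ keep only the red edges. Lemma \ref{embed} with $s=0$ now gives $F_0,\dots,F_4$, and the common red neighborhood $Y_*$ of these ten vertices in $G$ has size at least $\eps n/(2M)$. As $F_0\cup F_1$ is a red $K_4$, the set $Y_*$ spans no red edge. By (\ref{obs}), the blue degrees of its vertices sum to at most $\alpha n$. Take $z\in Y_*$ of least blue degree.
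\end{proof}

We keep the set $Y_*$. For $i\in\Z$, let $Y_i$ consist of the vertices that miss both vertices of $F_i$ and are joined to all of $F\setminus F_i$ in the same colors as $F_i$ is. These six sets are disjoint.

\begin{claim}\label{cores}
Each of $Y_*,Y_0,\dots,Y_4$ has at least $n/6-O(\alpha)$ vertices.
\end{claim}
\begin{proof}
Call $v$ \emph{exceptional} if it lies in $F$, or is a blue neighbor of $z$, or has a blue neighbor in $F$ while also being joined in red to a whole red $K_4$ of $F$. For a fixed blue neighbor and a fixed $K_4$, the vertices of the last kind span no edge of either color. So there are $O(\alpha)$ exceptional vertices.

The \emph{cost} of $v$ is the number of vertices of $F$ that it misses, with $z$ counted twice. The costs sum to at most $12\cdot n/6=2n$. Consider a non-exceptional vertex $v$ of cost at most $2$.

Suppose that $v$ has no blue neighbor in $F$. Two vertices cannot meet all five cliques $F_i\cup F_{i+1}$, so $v$ is joined in red to the whole of one of them. To avoid a red $K_6$ it must miss $z$. So it has cost $2$ and lies in $Y_*$.

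Suppose that $v$ has blue neighbors in $F$. They all lie in $F_{i+2}\cup F_{i-2}$ for some $i$. As $v$ is not exceptional, it misses two vertices in each of the red $5$-cliques $F_i\cup F_{i\pm1}\cup\{z\}$. So it has cost $2$ and misses exactly $F_i$. A red neighbor of $v$ in $F_{i\pm2}$ would form a red $K_4$ with $F_{i\pm1}\cup\{z\}$ and make $v$ exceptional. Hence $v\in Y_i$.

Thus non-exceptional vertices cost at least $2$, and at least $3$ if they lie outside the six sets. So only $O(\alpha)$ vertices lie outside these sets. Finally, $|Y_i|\le n/6$ because $F_i$ misses $Y_i$, and $|Y_*|\le n/6+\alpha$ because $z$ has at most $\alpha$ neighbors in $Y_*$ by (\ref{obs}). The claim follows.
\end{proof}

Fix $b=O(\alpha)$ with $b\ge\alpha$ such that each of the six sets has at least $n/6-b$ vertices. We take $\eta$ so small that $n\ge1000b$. By the minimum degree condition,
\begin{equation}\label{miss}
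\begin{gathered}
\text{a vertex with at most $r$ neighbors in one of the six sets}\\
\text{misses at most $r+b$ vertices outside that set.}
\end{gathered}
\end{equation}
Call a set \emph{large} if it has more than $12b$ vertices.

\begin{claim}\label{large}
Let $U_j\subseteq Y_j$ be large for $j\in\Z\cup\{*\}$, and let $i\in\Z$. Then there is a blue edge between $U_i$ and $U_{i+2}$, and there is a red $K_5$ with two vertices in $U_i$, two in $U_{i+1}$ and one in $U_*$.
\end{claim}
\begin{proof}
The set $Y_i\cup Y_{i+1}$ is joined in blue to $F_{i+3}$, so it spans no blue edge. The set $Y_i\cup Y_{i+2}$ is joined in red to the red triangle $F_{i+1}\cup\{z\}$, so it spans no red triangle. Hence a vertex $v\in Y_i$ has at most $\alpha$ neighbors in $Y_i$ and at most $\alpha$ red neighbors in $Y_{i+2}$. It has at most $\alpha$ blue neighbors in $Y_*$ by (\ref{obs}). By (\ref{miss}), with at most $3b$ exceptions in each set, $v$ is joined in blue to $Y_{i+2}$ and in red to $Y_{i+1}$ and $Y_*$. This gives the blue edge. For the $K_5$, take an edge in $U_i$, then an edge among its common red neighbors in $U_{i+1}$, and then a common red neighbor of these four vertices in $U_*$.
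\end{proof}

For any vertex $v$, let $R_j(v)$ and $B_j(v)$ be its red and blue neighborhoods in $Y_j$. By Claim \ref{large}, $B_j(v)$ and $B_{j+2}(v)$ are never both large. So we can fix $i(v)\in\Z$ such that $B_j(v)$ is large only for $j$ in $S(v):=\{i(v)+2,i(v)+3\}$. Define
\begin{gather*}
X_*=\{v: R_*(v)\text{ is not large}\},\qquad X_i=\{v\notin X_*: i(v)=i\},\\
A_j=\{v\in X_*: |B_j(v)|>|Y_j|/2\}.
\end{gather*}

\smallskip
{\bf $(P_1)$:} Let $v\in X_i$. Since $R_*(v)$ is large, Claim \ref{large} shows that $R_j(v)$ and $R_{j+1}(v)$ are never both large. If $R_i(v)$ were large, then $v$ would have at most $24b$ neighbors in each of $Y_{i-1}$ and $Y_{i+1}$, contrary to (\ref{miss}). So $v$ has at most $24b$ neighbors in $Y_i$ and misses at most $25b$ vertices elsewhere. It is therefore joined in red to all but $37b$ vertices of each of $Y_{i+1}$ and $Y_*$. Then $R_{i+2}(v)$ is not large, so $v$ is joined in blue to all but $37b$ vertices of $Y_{i+2}$.

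A triangle in $X_i$ would thus have a common blue neighbor, and so be red. Its common red neighborhoods in $Y_{i+1}$ and $Y_*$ would be large, and by Claim \ref{large} their union would contain a red triangle. This gives a red $K_6$, a contradiction.

\smallskip
{\bf $(P_2)$ and $(P_3)$:} If $v\in A_j$ then $j\in S(v)$, so $A_j\cap A_{j+2}=\emptyset$. Two vertices of $A_j$ have a common blue neighbor, so $A_j$ spans no blue edge.

Let $uv$ be a red edge in $X_*$. Each end has at most $13b$ neighbors in $Y_*$, and so misses at most $14b$ vertices elsewhere. Let $J$ be the set of $j\in\Z$ for which $R_j(u)\cap R_j(v)$ is not large. By Claim \ref{large}, $J$ meets every pair $\{j,j+1\}$. If $j\in J\setminus S(u)$, then $u$ is joined in red to all but $26b$ vertices of $Y_j$. Hence $|R_j(v)|\le38b$ and $|B_j(v)|\ge|Y_j|-52b$, so $v\in A_j$. Likewise, $j\in J\setminus S(v)$ implies $u\in A_j$.

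It follows that $J\subseteq S(u)\cup S(v)$. As $J$ does not fit into three consecutive indices, $S(u)$ and $S(v)$ are disjoint. So no $A_j$ contains both $u$ and $v$, which completes $(P_2)$. Also, each $j\in J$ lies outside $S(u)$ or outside $S(v)$, so $A_j$ contains $u$ or $v$. This proves $(P_3)$ and the lemma.\hfill$\Box$

\subsection{Proof of Theorem \ref{upper}}

It remains to count the edges in $X_*$. The sets $I_j$ and the double count below are adapted from \cite{hl2}. There, in effect, the five possible choices of the set $D$ are averaged. Taking the best one instead leaves an optimization that can be done by hand.

\begin{lemma}\label{count}
If $\alpha(G)\le a$ and $A_0,\dots,A_4\subseteq X_*$ satisfy $(P_2)$ and $(P_3)$, then $e(G[X_*])\le\frac12a|X_*|+\frac{161}{80}a^2$.
\end{lemma}
\begin{proof}
Let $e_R$ and $e_B$ count the red and blue edges in $X_*$. Put $I_j=A_{j+2}\cap A_{j+3}$, $x_j=|I_j|/a$ and $I=\bigcup_jI_j$. The sets $I_j$ are disjoint by $(P_2)$, and $x_j+x_{j+1}\le1$ since $I_j\cup I_{j+1}\subseteq A_{j+3}$. By symmetry assume that $t:=x_0$ is the largest $x_j$.

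Let $uv$ be a red edge in $X_*$. By $(P_3)$ there is $j$ such that each of $A_j,A_{j+2},A_{j+3}$ contains $u$ or $v$. If, say, $u\in A_j$, then $v\in I_j$ by $(P_2)$. So every red edge joins $I_j$ to $A_j$ for some $j$. The pairs between $I_j$ and $I_{j+2}$ arise both for $j$ and for $j+2$. Hence
\begin{equation}\label{red}
e_R\le a^2\Big(\sum_jx_j-\sum_jx_jx_{j+2}\Big).
\end{equation}

Let $D=A_2\cup A_3$, so that $|D|\le(2-t)a$. Neither $X_*\setminus D$ nor $X_*\setminus I$ spans a red edge. Nor does the neighborhood in $X_*$ of a vertex of $I_j$, since it avoids $A_{j+2}\cup A_{j+3}$. So by (\ref{obs}) every summand below is at most $a$, and
\begin{equation}\label{blue}
2e_B=\sum_{v\in I}\deg_B(v,X_*)+\sum_{v\in X_*\setminus I}\deg_B(v,X_*\setminus D)+\sum_{v\in D}\deg_B(v,X_*\setminus I)\le a|X_*|+(2-t)a^2 .
\end{equation}

Put $p=1-t-x_1$ and $q=1-t-x_4$. Both are at least $\max\{0,1-2t\}$, and
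\[
\sum_jx_j-\sum_jx_jx_{j+2}=1+t-(t+p)(t+q)+px_3+qx_2\le1+t-t^2-pq .
\]
By (\ref{red}) and (\ref{blue}), $e_R+e_B\le\frac12a|X_*|+(2+\frac t2-t^2-pq)a^2$. If $t\ge\frac12$, the last bracket is at most $2$. Otherwise it is at most
\[
2+\frac t2-t^2-(1-2t)^2=\frac{161}{80}-5\Big(t-\frac9{20}\Big)^2 ,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\delta_0=\eta^2/6$, $a=\delta n\ge1$ and $f(k)=\frac5{12}k^2+\frac12ak+\frac{161}{80}a^2$. Suppose that $e(G)>f(n)$. As long as the current graph, of order $k$ say, has a vertex of degree less than $5k/6$, delete that vertex. Since $f(k)-f(k-1)\ge\frac56k+\frac a{12}$, we end with a graph $G'$ of some order $k$, with minimum degree at least $5k/6$ and
\[
e(G')>f(k)+\frac{a(n-k)}{12}\ge\frac{an}{12}.
\]
Thus $k^2>an/6$, and $\alpha(G')\le a<\sqrt{6\delta}\,k\le\eta k$. Apply Lemma \ref{stab} to $G'$. At most $\frac5{12}k^2$ edges join different parts. By $(P_1)$, neighborhoods in $G'[X_j]$ are independent, so $e(G'[X_j])\le\frac12a|X_j|$ for $j\in\Z$. With Lemma \ref{count} this gives $e(G')\le f(k)$, a contradiction.
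\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec-lower}

We keep the six-part layout of \cite{kkl} and change the graphs inside the parts. They are built by Mycielski's construction \cite{my}, with the weights that Larsen, Propp and Ullman \cite{lpu} used to compute its fractional chromatic number. Mycielski's construction also appears in Brandt's work \cite{br} on triangle-free graphs whose degree equals their independence number. Here we apply it to the blue edges only.

A \emph{template} is a blue/red colored graph $H$ with positive vertex weights $w$, a label $\tau(v)\subseteq\Z$ for each vertex, and a number $c>1$, such that:
\begin{description}
\item[$(T_1)$] There is no monochromatic triangle, and no label contains a pair $\{j,j+2\}$. The ends of a blue edge have disjoint labels. For a red edge $uv$, the set $\tau(u)\cup\tau(v)$ meets every pair $\{j,j+1\}$.
\item[$(T_2)$] If $T$ spans no red edge, then $w(T)+(c-1)w(T^\circ)\le c$, where $T^\circ$ is the set of isolated vertices of $H[T]$.
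\end{description}
By $(T_2)$, every independent set weighs at most $1$.

Given a template, put $\beta=1/c$ and define $H'$ as follows. Replace each vertex $v$ by two copies $v_0,v_1$ with the same label and with weights $(1-\beta)w(v)$ and $\beta w(v)$. Replace each edge $uv$ by the four edges $u_iv_j$ in the same color, but omit $u_1v_1$ if $uv$ is blue. Finally, add a vertex $o$ with weight $\beta$ and empty label, joined in blue to every $v_1$.

\begin{lemma}\label{myc}
$H'$ is a template with $c'=c+\beta$.
\end{lemma}
\begin{proof}
Property $(T_1)$ is inherited, since the neighbors of $o$ span no blue edge. Let $T\subseteq V(H')$ span no red edge, and let $\Phi$ be the left side of $(T_2)$ for $T$ in $H'$. For $i=0,1$ put $T_i=\{v:v_i\in T\}$ and $J_i=\{v:v_i\in T^\circ\}$. Then $T_0\cup T_1$ spans no red edge of $H$, and the vertices of $J_0$ are isolated in it. So $w(J_0)\le1$ and
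\begin{equation}\label{proj}
w(T_0\cup T_1)+(c-1)w(J_0)\le c .
\end{equation}
Let $\theta=\beta(c'-1)=1-\beta+\beta^2$. Then $1-\beta\le\theta\le1$ and $(1-\beta)(c'-1)=\theta(c-1)$.

If $o\in T$ and $T_1=\emptyset$, then $\Phi\le(1-\beta)(c+\beta w(J_0))+\beta c'\le c'$ by (\ref{proj}). If $o\in T$ and $T_1\ne\emptyset$, then $o\notin T^\circ$ and $J_1=\emptyset$, so $\Phi\le\beta+w(T_0\cup T_1)+\theta(c-1)w(J_0)\le c'$.

Now let $o\notin T$, and put $U=T_0\cup J_1$. Both $J_0$ and $T_0\cap J_1$ lie in $U^\circ$. Using (\ref{proj}) and $c'\ge2$ for the second line, we get
\begin{align*}
(1-\beta)w(T_0)+\theta w(J_1)&\le\theta w(U)+(1-\beta)w(U^\circ),\\
\beta w(T_1)+(1-\beta)(c'-1)w(J_0)&\le1+(1-\beta)(c'-2)w(U^\circ).
\end{align*}
The left sides add up to $\Phi$. Hence $\Phi\le1+\theta\big(w(U)+(c-1)w(U^\circ)\big)\le1+\theta c=c'$.
\end{proof}

Let $W$ be the total weight of a template. Let $e_R$ and $e_B$ be the sums of $w(u)w(v)$ over its red and its blue edges $uv$, and put $\kappa=e_R+(W-c)/2$. A single blue edge with unit weights, empty labels and $c=2$ is a template with $\kappa=0$.

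\begin{lemma}\label{seed}
There is a template with $\kappa=\frac{161}{80}$.
\end{lemma}
\begin{proof}
For $j\in\Z$ take a vertex $x_j$ with weight $\frac9{20}$ and label $\{j+2,j+3\}$, and a vertex $y_j$ with weight $\frac1{10}$ and label $\{j\}$. The red edges are $x_jx_{j+2}$ and $x_jy_j$. The blue edges are $y_jy_{j+1}$ and $x_jy_{j\pm1}$. Let $c=\frac65$. Then $W=\frac{11}4$ and $e_R=\frac{99}{80}$, so $\kappa=\frac{161}{80}$. The red graph is a $5$-cycle with pendant edges, and blue edges join consecutive indices, so there is no monochromatic triangle. The conditions on labels are immediate.

Property $(T_2)$ is trivial when $w(T)\le1$. If $w(T)>1$, then up to rotation $T$ consists of $x_0,x_1$ and at least two of $y_2,y_3,y_4$. If it contains $y_2$ and $y_4$, then $T^\circ=\emptyset$ and $w(T)\le\frac65$. Otherwise $T^\circ$ is $\{x_0\}$ or $\{x_1\}$, and $w(T)+\frac15w(T^\circ)=\frac{11}{10}+\frac9{100}<\frac65$.
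\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Passing from $H$ to $H'$ gives
\[
W'=W+\beta,\qquad c'=c+\beta=(1+\beta^2)c,\qquad e_R'=e_R,\qquad e_B'=(1-\beta^2)e_B+\beta^2W .
\]
So $W-c$ and $\kappa$ do not change, while $g:=2W-c-2e_B$ is multiplied by $1-\beta^2$. Hence $|g|c$ does not increase. Also $c^2$ grows by at least $2$ at each step.

Start from either of our two templates, and iterate until $W>1/(6\delta)$ for the first time. Then $W=1/(6\delta)+O(\delta)$ and
\[
e_R+e_B=\frac W2+\kappa-\frac g2=\frac W2+\kappa+O(\delta).
\]
For large $n$, blow up this template to $n/6+O(1)$ vertices, replacing vertices by independent sets with sizes proportional to their weights, up to rounding. The resulting graph has independence number at most $n/(6W)+o(n)\le\delta n$. Its number of edges is
\[
(e_R+e_B)\Big(\frac n{6W}\Big)^2+o(n^2)=\Big(\frac\delta{12}+\kappa\delta^2+O(\delta^3)\Big)n^2 .
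\]

Take a balanced complete $6$-partite graph with parts $X_*,X_0,\dots,X_4$. Inside $X_*$ place the blow-up with $\kappa=\frac{161}{80}$, keeping its colors and labels. Inside each $X_j$ place the triangle-free blow-up with $\kappa=0$, recolored red. Color blue the edges between $X_j$ and $X_{j+2}$, and the edges from $v\in X_*$ to $X_j$ for $j\in\tau(v)$. Color all other edges between parts red.

By $(T_1)$ there is no blue triangle. A red clique has at most two vertices in each part, and the parts $X_j$ that it meets lie within two consecutive indices. So a red $K_6$ needs a red edge in $X_*$ whose two labels avoid some pair $\{j,j+1\}$, and $(T_1)$ excludes this. The graph has independence number at most $\delta n$ and $\big(\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2+O(\delta^3)\big)n^2$ edges.
\end{proof}

\section{Concluding remarks and problems}\label{sec-end}

Theorems \ref{upper} and \ref{lower} determine $\rho(3,6,\delta)$ up to $O(\delta^3)$. The last display in the proof of Lemma \ref{count} explains the difference from Conjecture \ref{conj}. The construction of Kim, Kim and Liu has $|I_j|=\delta n/2$ asymptotically, which gives the coefficient $2$, whereas the maximum is at $|I_j|=9\delta n/20$.

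The cubic error in Theorem \ref{lower} arises because the iteration stops after finitely many steps. We do not know whether it is necessary.

\begin{problem}
Is $\rho(3,6,\delta)=\frac5{12}+\frac\delta2+\frac{161}{80}\delta^2$ for all small enough $\delta>0$?
\end{problem}

\end{document}
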